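\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\CN}{\mathcal N_\eps}
\newcommand{\CD}{\mathcal D}
\newcommand{\CH}{\mathcal H^2}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{Convergence of the method of regularized Stokeslets\\ on closed and open surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the method of regularized Stokeslets, in its original fully discrete form, converges for the three-dimensional Stokes Dirichlet problem on Lipschitz bodies and screens. For bodies with quasi-uniform scattered nodes of spacing $h$ and blob size $\eps\lesssim h$, the errors in total forces, torques, swimming speeds and velocities away from the surface are $O(\eps+h^2/\eps)$. The bounds for forces, torques and swimming speeds also hold for Rotne--Prager--Yamakawa bead models. On polyhedra and convex plates we determine the exact range of convergence: $h^2/\eps\to0$ and $\eps\log(1/h)\to0$ for rigid motions, and $h^2/\eps\to0$ and $\eps=O(h\log(1/h))$ for general smooth data. If $\eps\log(1/h)\to L\in(0,\infty)$, the computed flow past a convex plate converges to the flow past the plate enlarged by $L/\pi$.
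\end{abstract}

\section{Introduction}

The subject of this paper is the convergence of the method of regularized Stokeslets \cite{C,CFM}. To compute the Stokes flow with velocity $G$ on a surface $\G\subset\R^3$, the method takes nodes $x_1,\dots,x_N\in\G$ and a blob size $\eps>0$, and determines forces $f_j\in\R^3$ from
\begin{equation}\label{scheme}
 u_N:=\sum_{j=1}^N S^\eps(\cdot-x_j)f_j,\qquad u_N(x_i)=G(x_i),\quad i=1,\dots,N.
\end{equation}
The usual kernel is
\begin{equation}\label{cortez}
 S^\eps(x)=\frac{(|x|^2+2\eps^2)I+xx^T}{8\pi(|x|^2+\eps^2)^{3/2}}.
\end{equation}
This is a standard tool in biological fluid mechanics. With the Rotne--Prager--Yamakawa (RPY) tensor \cite{RP,WMZS} as kernel, \eqref{scheme} is the bead-shell or rigid multiblob model used for macromolecules and colloids \cite{BDV,BKD,DB}. We know of no earlier proof that $u_N$ converges to the Stokes flow. A proof has to overcome three obstacles.
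\begin{itemize}
\item[(i)] The scheme is a Nystr\"om discretization of an integral equation of the first kind, whose operator has a null space on closed surfaces. Consistency alone does not give convergence.
\item[(ii)] The nodes are scattered and need not carry an accurate quadrature rule. The exact force density may be unbounded at edges and corners.
\item[(iii)] The kernel \eqref{cortez} is analytic. When the node spacing $h$ is much smaller than $\eps$, conditions imposed on $\G$ constrain $u_N$ away from $\G$ as well.
\end{itemize}

We show that the method converges for a large class of surfaces. On Lipschitz bodies with quasi-uniform nodes, the choice $\eps\simeq h$ gives order $1/2$ in the energy norm and order $1$ for total forces, torques and the velocity away from $\G$. On polyhedra and convex plates we obtain conditions on $\eps$ and $h$ that are both necessary and sufficient.

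Earlier error analysis concerns mainly the evaluation of the regularized single layer potential for a \emph{given} density; see \cite{CFM,NC,ZLK}. The closest work is by Gallagher, Choudhuri and Smith \cite{GCS}. They bound the consistency error by $O(\eps+h+h^2/\eps+P\eps^{-1/P}h^{1-1/P})$ for integers $P>3$, and pass to the linear system by Gershgorin's theorem. That step needs diagonal dominance. As the diagonal entries are of size $1/\eps$ and the off-diagonal row sums are at least of size $h^{-2}$, it is confined to $\eps\lesssim h^2$, where the method does not converge (Proposition~\ref{small}). The error model $O(\eps)+O(h)+O(h^2/\eps)$ for computed forces is used and tested numerically in \cite{GS}, and first order accuracy of bead models is reported in \cite{BKD,DB}. We prove this error model on every Lipschitz body when $h^2\ll\eps\lesssim h$. We also show that it cannot hold for all $h\ll\eps$: for fixed $\eps$, the computed drag of a cube tends to infinity as $h\to0$.

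We treat $u_N$ as a minimal norm interpolant in the native space of a divergence-free kernel, a setting that goes back to Narcowich and Ward \cite{NW94}. As in the analysis of scaled radial basis functions by Heuer and Tran \cite{HT}, we avoid an inf-sup condition for the multipliers (here the $f_j$) by proving a Strang-type estimate over the constrained set, and we then enforce the constraints by adding kernel translates to an unconstrained approximant. The nonconformity is controlled by a sampling inequality, cf.\ \cite{NWW}, which we derive from a capacitary Poincar\'e inequality \cite{M}. The length $h^2/\eps$ appearing in it is known from homogenization in perforated domains \cite{A,CM}. The constant $1/\pi$ reflects the loss of accuracy in analytic continuation along a strip \cite{T} and the matching double exponential decay of functions analytic in a strip \cite{S}.

Section~\ref{sec_model} states the model problem. Section~\ref{sec_discrete} describes the scheme in variational terms and lists the results. Quasi-optimality is proved in Section~\ref{sec_cea} and the error estimates in Section~\ref{sec_approx}. Section~\ref{sec_nec} contains the converse statements, and Section~\ref{sec_con} some conclusions.

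We write $a\lesssim b$ for $a\le Cb$ with $C$ independent of $\eps$, of the nodes and of variable lengths such as $t$, and $a\simeq b$ if also $b\lesssim a$. Constants may depend on the surface, the blob and the data. The norms of $L^2(\R^3)$ and $L^2(U)$ are $\|\cdot\|$ and $\|\cdot\|_U$, and $\hat v(\xi)=\int v(x)e^{-ix\cdot\xi}dx$.

\section{Model problem and variational formulation}\label{sec_model}

Let $\G\subset\R^3$ be compact and nonempty, $d(x):=\dist(x,\G)$ and $\G_t:=\{d<t\}$. A bounded domain $\Omega$ is an $\alpha$-John domain, $0<\alpha\le1$, if every $x\in\Omega$ can be joined to a fixed center by a curve $\gamma$, parametrized by arc length, with $\gamma(0)=x$ and $\dist(\gamma(\sigma),\partial\Omega)\ge\alpha\sigma$. With $\CH$ denoting Hausdorff measure, we assume:
\begin{itemize}
\item[(A1)] $\CH(\G\cap B(y,r))\simeq r^2$ for $y\in\G$ and $0<r\le1$.
\item[(A2)] For some open ball $B\supset\G_4$, the set $B\setminus\G$ has finitely many components $\Omega_i$, and these are $\alpha$-John domains.
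\end{itemize}
Examples are boundaries of finitely many Lipschitz bodies with disjoint closures, and Lipschitz screens. We need (A2) for the following result.

\begin{prop}[\cite{ADM,DRS}]\label{bog}
If $\Omega$ is an $\alpha$-John domain and $g\in L^2(\Omega)$ has mean zero, there is $b\in H^1_0(\Omega)^3$ with $\dv b=g$ and $\|\nabla b\|_\Omega\le C(\alpha)\|g\|_\Omega$.
\end{prop}

The energy space and the space of data are
\[
 V:=\{v\in L^6(\R^3)^3:\ \nabla v\in L^2,\ \dv v=0\},\qquad \CD:=V\cap C_c^\infty(\R^3)^3,
\]
where $V$ has the norm $\|\nabla v\|$. Traces on $\G$ are Lebesgue values. By (A1) they exist $\CH$-almost everywhere and define a bounded map into $L^2(\G)$. We call $G\in\CD$ \emph{locally affine} if, for some $s_0>0$, it is affine on each ball $B(y,s_0)$, $y\in\G$. Rigid motions of the bodies and linear background flows give such data, by cutting off a vector potential.

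The viscosity is one. The model problem reads: \emph{given $G\in\CD$, find $u\in V$ with $u=G$ on $\G$ and}
\begin{equation}\label{weak}
 (\nabla u,\nabla v)=0\qquad\text{for all }v\in V\text{ with }v=0\text{ on }\G.
\end{equation}
Its unique solution minimizes $\|\nabla u\|$. Off $\G$ it solves the Stokes equations, so it is biharmonic and real analytic there, and it tends to zero at infinity. By Proposition~\ref{bog} there is a pressure $p\in L^2(B)$, with mean zero on each $\Omega_i$, such that
\begin{equation}\label{pressure}
 (\nabla u,\nabla b)=(p,\dv b)\qquad\text{for all }b\in H^1_0(\Omega_i)^3.
\end{equation}
If $u'$ is the solution for $G'\in\CD$, we set
\[
 D(G,G'):=(\nabla u,\nabla u')=(\nabla u,\nabla G'),\qquad D:=D(G,G).
\]
Thus $D$ is the rate of dissipation. When $G'$ is a unit translation or rotation near one body and zero near the others, $D(G,G')$ is the corresponding component of the force or torque exerted by that body.

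Regularity enters only through the nondecreasing function
\[
 \omega(t):=\int_B\min\{1,t/d\}^2\,\bigl(|\nabla u|^2+p^2+1\bigr)\,dx.
\]
By dominated convergence, $\omega(t)\to0$ as $t\to0$. For $t\le1\le s$, (A1) and the definition give
\begin{equation}\label{omega}
 t\lesssim\omega(t),\qquad \omega(st)\le s^2\omega(t),\qquad
 \|\nabla u\|_{\G_{2t}}^2+\|p\|_{\G_{2t}}^2+\|\nabla G\|_{\G_{2t}}^2\lesssim\omega(t).
\end{equation}
We use the cut-off functions $\zeta_t:=\min\{1,\max\{0,2-2d/t\}\}$. They satisfy
\begin{equation}\label{mean}
 \int_{\Omega_i}w\cdot\nabla\zeta_t\,dx=0\qquad\text{for all }i,\ w\in V,\ t\le1.
\end{equation}
Indeed, if $\Omega_i$ is not the component adjacent to $\partial B$, the restriction of $(1-\zeta_t)w$ to $\Omega_i$ has compact support. For the remaining component use $\int\dv(\zeta_tw)=0$.

\begin{lemma}\label{reg}
Let $t\le1$. Then
\begin{equation}\label{tail}
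 \int|\xi|^2\min\{1,t^2|\xi|^2\}\,|\hat u|^2\,d\xi\lesssim\omega(t).
\end{equation}
If $\G$ is the boundary of a bounded Lipschitz open set, then $\omega(t)\lesssim t$, uniformly for $G$ in bounded subsets of $\CD$.
\end{lemma}

\begin{proof}
Splitting $\nabla u$ by $\zeta_t$, we bound the integral by a multiple of
\[
 \|\zeta_t\nabla u\|^2+t^2\|\nabla((1-\zeta_t)\nabla u)\|^2\lesssim\omega(t)+t^2\int_{d>t/2}|\nabla^2u|^2.
\]
By interior estimates for the biharmonic function $\nabla u$ on Whitney balls, the last term is $\lesssim t^2\int_{d>t/4}d^{-2}|\nabla u|^2\lesssim\omega(t)+t^2\|\nabla u\|^2\lesssim\omega(t)$.

In the Lipschitz case each $\Omega_i$ is a Lipschitz domain, and $u|_{\partial\Omega_i}\in H^1(\partial\Omega_i)$ has zero flux through each boundary component. For such data the nontangential maximal functions of $\nabla u$ and $p$ are bounded in $L^2(\partial\Omega_i)$ by $C\|u\|_{H^1(\partial\Omega_i)}$; see \cite{FKV}, and \cite{MW} for arbitrary topology. Hence $\int_{\G_s}(|\nabla u|^2+p^2+1)\lesssim s$ for $s\le1$. Summation over the layers $2^kt\le d<2^{k+1}t$ gives $\omega(t)\lesssim t$.
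\end{proof}

\section{Discrete method and theoretical results}\label{sec_discrete}

For $X=\{x_1,\dots,x_N\}\subset\G$, $N\ge2$, we put
\[
 h:=\max_{y\in\G}\dist(y,X),\qquad q:=\min_{i\ne j}|x_i-x_j|>0,\qquad \lambda:=1+\eps/q.
\]
The nodes are \emph{quasi-uniform} if $h\lesssim q$. We assume this only where stated. Always $\eps\le1$, so that (A1) gives $N\lesssim q^{-2}\le\lambda^2\eps^{-2}$.

Given a blob $\phi$, let $\phi_\eps:=\eps^{-3}\phi(\cdot/\eps)$ and let $S^\eps$ be its convolution with the Stokeslet $S^0$:
\[
 \widehat{S^\eps}(\xi)=\hat\phi(\eps\xi)\,|\xi|^{-2}P(\xi),\qquad P(\xi):=I-\xi\xi^T/|\xi|^2.
\]
Throughout we assume (A1), (A2) and
\begin{itemize}
\item[(A3)] $\phi\in L^1(\R^3)$ is radial, $\hat\phi>0$ almost everywhere, and $1-C|\xi|^2\le\hat\phi(\xi)\le(1+c|\xi|^2)^{-1}$ for some $c,C>0$.
\end{itemize}
The kernel \eqref{cortez} belongs to the \emph{Cortez blob}
\begin{equation}\label{hatphi}
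 \phi(x)=\frac{15}{8\pi}(1+|x|^2)^{-7/2},\qquad
 \hat\phi(\xi)=\tfrac12|\xi|^2K_2(|\xi|)\simeq(1+|\xi|)^{3/2}e^{-|\xi|},
\end{equation}
where $K_2$ is the modified Bessel function. The RPY tensor for possibly overlapping beads of radius $\eps$ belongs to the convolution square of the normalized measure on the unit sphere \cite{WMZS}. This \emph{RPY blob} has compact support and $\hat\phi(\xi)=\sin^2|\xi|/|\xi|^2$. Both blobs satisfy (A3), and so does the Gaussian.

The scaled native space $\CN$ consists of those $v\in V$ for which
\[
 \|v\|_\eps^2:=(2\pi)^{-3}\int\frac{|\xi|^2|\hat v(\xi)|^2}{\hat\phi(\eps\xi)}\,d\xi<\infty.
\]
For such $v$ we have $\hat v\in L^1$, and Fourier inversion gives $(v,S^\eps(\cdot-x)e)_\eps=v(x)\cdot e$ for $e\in\R^3$. For $f=(f_j)\in\R^{3N}$ let $v_f:=\sum_jS^\eps(\cdot-x_j)f_j$. Then $\|v_f\|_\eps^2=f\cdot Af$, where $A$ is the matrix of \eqref{scheme}. This matrix is positive definite, since $P(\xi)\sum_jf_je^{-ix_j\cdot\xi}$ vanishes almost everywhere only if $f=0$; see \eqref{ingham}. So \eqref{scheme} has a unique solution. It is orthogonal to all fields in $\CN$ that vanish on $X$, and therefore
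\begin{equation}\label{min}
 u_N\ \text{minimizes}\ \|v\|_\eps\ \text{over}\ V_{X,\eps}:=\{v\in\CN:\ v=G\text{ on }X\}.
\end{equation}
The computed forces, torques and dissipation are given by
\[
 D_N(G,G'):=\sum_jf_j\cdot G'(x_j)=(u_N,u_N')_\eps,\qquad D_N:=D_N(G,G).
\]
By (A3), the quadratic form
\begin{equation}\label{Q}
 Q(v):=\|v\|_\eps^2-\|\nabla v\|^2\quad\text{satisfies}\quad Q(v)\ge c\,\eps^2\|\nabla^2v\|^2.
\end{equation}
We include it in the error measure
\[
 E(v)^2:=\|\nabla(u-v)\|^2+Q(v).
\]

With an arbitrary fixed $K>0$, on which constants may depend, we consider four cases:
\begin{itemize}
\item[(C1)] $\hat\phi(\xi)\gtrsim e^{-|\xi|}$ and $G$ is locally affine;
\item[(C2)] $\hat\phi(\xi)\gtrsim e^{-|\xi|}$ and $\eps\le Kq\log(1/\eps)$;
\item[(C3)] $\eps\le Kq$, and either $\hat\phi>0$ everywhere or $\phi$ is the RPY blob;
\item[(C4)] $\phi$ has compact support and $G$ is locally affine.
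\end{itemize}
Accordingly we define
\begin{equation}\label{delta}
 \delta:=\begin{cases}h^2/\eps+\eps\log(2+\eps/q)&\text{in cases (C1), (C2)},\\ h^2/\eps+\eps&\text{in cases (C3), (C4)}.\end{cases}
\end{equation}

\paragraph{Theoretical results.}
\begin{itemize}
\item For every $\eps$ and $X$ with $\eps+h^2/\eps\le1/2$, the scheme is quasi-optimal up to the term $\omega(\eps+h^2/\eps)$; see Theorem~\ref{cea}.
\item In each of the four cases, for small $\delta$,
\[
 \|\nabla(u-u_N)\|^2+|D-D_N|\lesssim\omega(\delta);
\]
see Theorem~\ref{main}. On Lipschitz bodies the right-hand side is $O(\delta)$, and so are the errors in the quantities of physical interest; see Corollary~\ref{lip}.
\item The term $h^2/\eps$ is sharp; see Proposition~\ref{small}.
\item For the Cortez blob, too many nodes lead to a wrong limit or to divergence (Theorem~\ref{plate}). The exact range of convergence on polyhedra and convex plates is given in Theorem~\ref{iff}.
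\end{itemize}

\section{Quasi-optimal convergence}\label{sec_cea}

In this section $\delta_0:=\eps+h^2/\eps\le1/2$. Note that $\delta_0\ge2h$. We first show that, at the scale $\delta_0$, vanishing on $X$ is almost as good as vanishing on $\G$.

\begin{lemma}\label{samp}
If $z\in H^1_{\rm loc}(\R^3)$ vanishes on $\G$ and $t\le1$, then
\begin{equation}\label{poinc}
 \|z\|_{\G_t}\lesssim t\|\nabla z\|_{\G_{2t}}.
\end{equation}
If $z\in H^2_{\rm loc}(\R^3)$ vanishes on $X$ and $t=\delta_0$, then
\begin{equation}\label{sampling}
 \|z\|_{\G_t}\lesssim t\bigl(\|\nabla z\|_{\G_{2t}}+\eps\|\nabla^2z\|_{\G_{2t}}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Cover $\G_t$ with bounded overlap by balls $U=B(y,2t)$, $y\in\G$. It suffices to prove the estimates with all norms taken over $U$. With $z_U$ denoting the mean value,
\begin{equation}\label{p1}
 \|z\|_U^2\lesssim t^2\|\nabla z\|_U^2+t^3|z_U|^2.
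\end{equation}
At Lebesgue points $x\in U$ we have $|z(x)-z_U|\lesssim\int_U|\nabla z(x')||x-x'|^{-2}dx'$. Integrate this against a probability measure $\nu$ on $U$. The Cauchy--Schwarz inequality and the identity $|\cdot|^{-2}*|\cdot|^{-2}=\pi^3|\cdot|^{-1}$ yield
\begin{equation}\label{p2}
 \Bigl|z_U-\int z\,d\nu\Bigr|^2\lesssim J(\nu)\|\nabla z\|_U^2,\qquad
 J(\nu):=\iint\frac{d\nu(x)\,d\nu(x')}{|x-x'|}.
\end{equation}
For \eqref{poinc} let $\nu$ be the normalized restriction of $\CH$ to $\G\cap B(y,t)$. Then $\int z\,d\nu=0$, and $J(\nu)\lesssim1/t$ by (A1).

For \eqref{sampling} take a maximal $4h$-separated subset of $\G\cap B(y,t)$. By (A1) it has $n\gtrsim(t/h)^2$ points. Replacing each point by a nearest node, we obtain $2h$-separated nodes $y_1,\dots,y_n\in B(y,t+h)$. Let $r:=\min\{\eps,h\}$. The balls $U_j:=B(y_j,r)$ are disjoint and lie in $U$. Since $h^2/r\le t$, we have $1/(nr)\lesssim1/t$.

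Let $\nu$ be the normalized Lebesgue measure on $\bigcup U_j$. By (A1), at most $C(\rho/h)^2$ of the $y_j$ lie within distance $\rho\ge h$ of a given $y_i$. Dyadic summation gives
\[
 J(\nu)\lesssim\frac1{nr}+\frac1{n^2}\sum_{i\ne j}\frac1{|y_i-y_j|}\lesssim\frac1{nr}+\frac{t}{nh^2}\lesssim\frac1t.
\]
As $z(y_j)=0$, the embedding $H^2\subset C^0$, applied to $z-z_{U_j}$ and scaled, shows that $|z_{U_j}|^2\lesssim r^{-1}\|\nabla z\|_{U_j}^2+r\|\nabla^2z\|_{U_j}^2$. Hence
\[
 \Bigl|\int z\,d\nu\Bigr|^2\le\frac1n\sum_j|z_{U_j}|^2\lesssim\frac1t\bigl(\|\nabla z\|_U^2+\eps^2\|\nabla^2z\|_U^2\bigr).
\]
Together with \eqref{p1} and \eqref{p2} this proves \eqref{sampling}.
\end{proof}

Next we bound the nonconformity term, which would be zero if $v=G$ on all of $\G$.

\begin{lemma}\label{noncon}
For $v\in V_{X,\eps}$ we have $|(\nabla u,\nabla(v-u))|\lesssim\omega(\delta_0)^{1/2}E(v)+\omega(\delta_0)$.
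\end{lemma}

\begin{proof}
Let $w:=v-u$ and $t:=\delta_0$. By \eqref{mean} and Proposition~\ref{bog} there is a sum $b$ of fields in $H^1_0(\Omega_i)^3$ with $\dv b=w\cdot\nabla\zeta_t$. Then $(1-\zeta_t)w+b$ is admissible in \eqref{weak}. With \eqref{pressure} we obtain
\[
 (\nabla u,\nabla w)=(\nabla u,\nabla(\zeta_tw))-(p,w\cdot\nabla\zeta_t).
\]
Both integrands on the right vanish outside $\G_t$, so
\[
 |(\nabla u,\nabla w)|\lesssim\omega(t)^{1/2}\bigl(\|\nabla w\|+t^{-1}\|w\|_{\G_t}\bigr).
\]
Apply \eqref{sampling} to $v-G$ and \eqref{poinc} to $u-G$. By \eqref{Q} and \eqref{omega},
\[
 t^{-1}\|w\|_{\G_t}\lesssim\|\nabla w\|+\|\nabla(u-G)\|_{\G_{2t}}+\eps\|\nabla^2v\|+\eps\|\nabla^2G\|\lesssim E(v)+\omega(t)^{1/2}.\qedhere
\]
\end{proof}

\begin{theorem}\label{cea}
If $\delta_0=\eps+h^2/\eps\le1/2$, then
\[
 E(u_N)^2+|D-D_N|\lesssim\inf_{v\in V_{X,\eps}}E(v)^2+\omega(\delta_0).
\]
\end{theorem}

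\begin{proof}
For $v\in V_{X,\eps}$ we have $\|v\|_\eps^2-D=E(v)^2+2(\nabla u,\nabla(v-u))$. By Lemma~\ref{noncon} the last term has modulus at most $\frac12E(v)^2+C\omega(\delta_0)$. We use this for $u_N$ and for $v$, and conclude from \eqref{min} that
\[
 \tfrac12E(u_N)^2-C\omega(\delta_0)\le D_N-D\le\|v\|_\eps^2-D\le\tfrac32E(v)^2+C\omega(\delta_0).\qedhere
\]
\end{proof}

\section{Approximation in the scaled native space}\label{sec_approx}

We construct a good element of $V_{X,\eps}$ in three steps. We make $u$ equal to $G$ in a layer around $\G$, we mollify, and we correct the nodal values. One lemma is needed for each step.

\begin{lemma}\label{cut}
For $t\le\alpha/8$ there is $u_t\in V$ with $u_t=G$ on $\G_t$ and $\|\nabla(u-u_t)\|^2\lesssim\omega(t)$.
\end{lemma}

\begin{proof}
Let $s:=8t/\alpha$, $w:=u-G$ and $g:=w\cdot\nabla\zeta_s$. By \eqref{poinc} and \eqref{omega}, $\|\nabla(\zeta_sw)\|^2+\|g\|^2\lesssim\omega(t)$.

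Fix $i$ and put $\rho:=\dist(\cdot,\partial\Omega_i)$. On $\Omega_i$ we have $\rho\le d$, and $\rho\ge s/2$ on the support of $g$. Let $\Omega'$ be the union of the balls $B(y,\rho(y)/2)$, where $y$ runs over all John curves that start in $\{x\in\Omega_i:\rho(x)\ge s/2\}$. (If this set is empty, $g=0$ on $\Omega_i$.) On such a curve
\[
 \rho(\gamma(\sigma))\ge\max\{\alpha\sigma,\,s/2-\sigma\}\ge\alpha s/4=2t.
\]
So $\Omega'$ does not meet $\G_t$.

Moreover, $\Omega'$ is an $\alpha/4$-John domain. To see this, join a point of the ball around $\gamma(\sigma_0)$ to $\gamma(\sigma_0)$ by a segment and then follow $\gamma$. On the segment, the distance to $\partial\Omega'$ is at least the length traveled. At $\gamma(\sigma)$ this distance is at least $\rho(\gamma(\sigma))/2$, while the length traveled is at most
\[
 \tfrac12\rho(\gamma(\sigma_0))+\sigma-\sigma_0\le\tfrac12\rho(\gamma(\sigma))+\tfrac32\sigma\le\tfrac2\alpha\rho(\gamma(\sigma)).
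\]
By \eqref{mean} and Proposition~\ref{bog} there is $b_i\in H^1_0(\Omega')^3$ with $\dv b_i=g$ on $\Omega_i$ and $\|\nabla b_i\|\lesssim\|g\|$. The field $u_t:=u-\zeta_sw+\sum_ib_i$ has the required properties.
\end{proof}

For the Cortez blob all elements of $\CN$ are analytic, so the mollifier cannot have compact support. We use one with double exponential decay.

\begin{lemma}\label{moll}
Let $0<a<\pi$, $M\in\mathbb N$ and $\eta(r):=\exp(-e^{ar}/4)$. There is a radial Schwartz function $\psi$ with integral one and vanishing moments of orders $1,\dots,M$ such that
\[
 |\psi(x)|\lesssim(1+|x|)^{-9}\eta(|x|),\qquad |\partial^\beta\hat\psi(\xi)|\lesssim e^{-|\xi|/2}\quad(|\beta|\le2).
\]
\end{lemma}

\begin{proof}
Take $\psi(x):=T(|x|^2)\exp(-\cosh(a|x|))$, where $T$ is the polynomial of degree at most $M$ with $\int|x|^{2k}\psi=\delta_{k0}$ for $0\le k\le M$. It exists because the matrix of this linear system is a Gram matrix. The moment conditions and the first bound follow.

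Since $\cosh$ is even, $\psi$ extends to an entire function of $z=x+iy\in\mathbb C^3$. Write $\sqrt{z\cdot z}=\sigma+i\tau$. From $\sigma^2-\tau^2=|x|^2-|y|^2$ and $\sigma\tau=x\cdot y$ we get $|\tau|\le|y|$ and $\sigma^2\ge|x|^2-|y|^2$. For $|y|\le1/2$, therefore,
\[
 \operatorname{Re}\cosh(a\sqrt{z\cdot z})\ge\cos(a/2)\cosh(a\sigma),\qquad\cos(a/2)>0.
\]
Thus $z^\beta\psi(z)$ decays rapidly in $x$, uniformly for $|y|\le1/2$. Shifting the Fourier integral to $y=-\xi/(2|\xi|)$ gives the second bound.
\end{proof}

The cost of the correction is governed by the smallest eigenvalue of $A$. Part (a) of the next lemma follows the Fourier method of \cite{NW91}.

\begin{lemma}\label{eig}
{\rm(a)} There is an absolute constant $\Lambda\ge2$ such that
\[
 f\cdot Af\ge Q(v_f)\gtrsim\eps^{-1}|f|^2\min_{|\xi|\le\Lambda\lambda}\hat\phi(\xi)\qquad\text{for all }f\in\R^{3N}.
\]
{\rm(b)} For the RPY blob and $\eps\le Kq$ we have $f\cdot Af\gtrsim\eps^{-1}|f|^2$.
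\end{lemma}

\begin{proof}
(a) Let $\chi\not\equiv0$ be smooth and radial, with values in $[0,1]$ and support in $\{1\le|\xi|\le2\}$. The inverse Fourier transform $Z$ of $\chi P$ is a Schwartz function with $Z(0)=c_0I$, $c_0>0$. A packing argument gives $\sum_{j\ne i}|Z(R(x_i-x_j))|\le C(Rq)^{-4}$ with an absolute constant. This is at most $c_0/2$ for $R:=\Lambda\lambda/(2\eps)\ge\Lambda/(2q)$, if $\Lambda$ is large. With $\mu(\xi):=\sum_jf_je^{-ix_j\cdot\xi}$ we find
\begin{equation}\label{ingham}
 (2\pi)^{-3}\int_{R\le|\xi|\le2R}|P\mu|^2\,d\xi\ge R^3\sum_{i,j}f_i\cdot Z(R(x_i-x_j))f_j\ge\tfrac12c_0R^3|f|^2.
\end{equation}
On the other hand,
\[
 Q(v_f)=(2\pi)^{-3}\int\hat\phi(\eps\xi)\bigl(1-\hat\phi(\eps\xi)\bigr)|\xi|^{-2}|P\mu|^2\,d\xi.
\]
On the annulus in \eqref{ingham} we have $1\le\eps|\xi|\le\Lambda\lambda$, and so $1-\hat\phi(\eps\xi)\gtrsim1$ by (A3). Since $R\ge1/\eps$, the claim follows.

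(b) By scaling let $\eps=1$, so that $q\ge1/K$. Let $\sigma_j$ be the normalized measure on $\partial B(x_j,1)$. Then $f\cdot Af=\|\nabla w\|^2$, where $w\in V$ satisfies $(\nabla w,\nabla b)=\sum_jf_j\cdot\int b\,d\sigma_j$ for $b\in\CD$. By bounded overlap it is enough to show $|f_j|\le C(K)\|\nabla w\|_{B(x_j,2)}$.

Otherwise there is a sequence of $1/K$-separated configurations with $x_1=0$, $|f_1|=1$ and $\|\nabla w\|_{B(0,2)}\to0$. Along a subsequence, $f_1$ converges to a unit vector $e$ and the boundedly many nodes in $B(0,3)$ converge to distinct points. Choose a small ball $U$, centered on the unit sphere, whose closure misses the other limiting spheres. In the limit, $e\cdot\int b\,d\sigma_1=0$ for all $b\in\CD$ supported in $U$. So $e\sigma_1$ is, in $U$, the gradient of a function that is constant on either side of the sphere. Then $e$ is normal to the sphere at every point of a cap, which is impossible.
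\end{proof}

We can now prove the main error estimate.

\begin{theorem}\label{main}
Assume one of {\rm(C1)--(C4)} and define $\delta$ by \eqref{delta}. There is $\delta_*>0$, independent of $\eps$ and $X$, such that for $\delta\le\delta_*$
\[
 \|\nabla(u-u_N)\|^2+Q(u_N)+|D-D_N|\lesssim\omega(\delta).
\]
In particular, $u_N\to u$ in $V$ and $D_N\to D$ as $\delta\to0$. In cases {\rm(C2)} and {\rm(C3)} the constants are uniform for $G$ in bounded subsets of $\CD$.
\end{theorem}

\begin{proof}
By Theorem~\ref{cea} and \eqref{omega} it suffices to find $t$ with $\eps\le t\lesssim\delta$ and $v\in V_{X,\eps}$ with $E(v)^2\lesssim\omega(t)$. We choose $t$ and a radial mollifier $\psi$ with integral one as follows.
\begin{itemize}
\item In cases (C1) and (C2), $t:=\eps\log(4(\Lambda+3)\lambda)$, and $\psi$, $\eta$ are taken from Lemma~\ref{moll} with $a=1$ and $M\ge1+(\Lambda+1)K/2$.
\item In case (C3), $t:=\eps$, $\hat\psi\in C_c^\infty(B(0,1))$ and $\eta:=1$.
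\item In case (C4), $\psi:=\phi$ and $t:=R_0\eps$, where $R_0\ge1$ and $\phi$ is supported in $B(0,R_0)$.
\end{itemize}
Let $\psi_\eps:=\eps^{-3}\psi(\cdot/\eps)$ and $\tilde v:=\psi_\eps*u_t$, with $u_t$ from Lemma~\ref{cut}. In all cases $|\hat\psi|^2\lesssim\hat\phi$, and hence
\[
 |1-\hat\psi|^2+|\hat\psi|^2(1/\hat\phi-1)\lesssim\min\{1,|\xi|^2\}.
\]
So $\tilde v\in\CN$, and \eqref{tail} gives
\begin{equation}\label{vtilde}
 E(\tilde v)^2\lesssim\|\nabla(u-u_t)\|^2+\int|\xi|^2\min\{1,\eps^2|\xi|^2\}|\hat u_t|^2\,d\xi\lesssim\omega(t).
\end{equation}
Convolution with $\psi_\eps$ reproduces affine functions. In case (C4) we therefore have $\tilde v=G$ on $X$ once $t\le s_0$, and the proof is complete.

In the other cases put $\kappa:=e^{-\Lambda\lambda}$, which is bounded below in case (C3). Lemma~\ref{eig} and the choice of $t$ give
\begin{equation}\label{kappa}
 f\cdot Af\gtrsim\kappa\eps^{-1}|f|^2,\qquad\lambda^3\eta(t/\eps)\lesssim\kappa.
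\end{equation}
Let $r_j:=G(x_j)-\tilde v(x_j)$ and $v:=\tilde v+v_{A^{-1}r}$. Then $v\in V_{X,\eps}$ and
\[
 E(v)^2\le2E(\tilde v)^2+2\,r\cdot A^{-1}r\lesssim\omega(t)+\eps\kappa^{-1}|r|^2.
\]
With $w:=u_t-G$ we split $r=r'-r''$, where $r'_j:=(G-\psi_\eps*G)(x_j)$ and $r''_j:=(\psi_\eps*w)(x_j)$. As $\eps\lesssim\omega(t)$, it remains to show
\begin{equation}\label{r1}
 \eps\kappa^{-1}|r'|^2\lesssim\eps
\end{equation}
and
\begin{equation}\label{r2}
 \eps\kappa^{-1}|r''|^2\lesssim\omega(t).
\end{equation}

\noindent{\bf Proof of \eqref{r1}.} Recall that $N\lesssim\lambda^2\eps^{-2}$. In case (C1), for $t\le s_0$,
\[
 |r_j'|\lesssim\int_{|x|\ge s_0}|\psi_\eps(x)|(1+|x|)\,dx\lesssim\eps^6\eta(t/\eps),
\]
and we use \eqref{kappa}. In case (C2), Taylor's formula gives $|r_j'|\lesssim\eps^M$, while $\lambda^2/\kappa\lesssim e^{(\Lambda+1)\lambda}\lesssim\eps^{-(\Lambda+1)K}$. So the left-hand side of \eqref{r1} is $\lesssim\eps^{2M-1-(\Lambda+1)K}\le\eps$. In case (C3), $|r_j'|\lesssim\eps^2$ and $\lambda\lesssim1$.

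\medskip
\noindent{\bf Proof of \eqref{r2}.} The field $w$ vanishes on $\G_t$. We claim that
\[
 \|w\|_{\G_s}^2\lesssim s^4t^{-2}\omega(t)\qquad\text{for all }s\ge t.
\]
For $s\le1$, \eqref{poinc} and Lemma~\ref{cut} give $\|w\|_{\G_s}^2\lesssim s^2\omega(s)$, and we apply \eqref{omega}. For $s\ge1$ we use $\|w\|_{\G_s}\lesssim s\|w\|_{L^6}\lesssim s$ and $\omega(t)\gtrsim t^2$. Summing over $s=2^kt$, we obtain
\begin{equation}\label{weighted}
 \int d^{-5}|w|^2\,dy\lesssim t^{-3}\omega(t).
\end{equation}
Separation of the nodes implies $\sum_j(1+|x_j-y|/\eps)^{-4}\lesssim\lambda^3$ for all $y$. Hence, where $d(y)\ge t$,
\[
 \sum_j|\psi_\eps(x_j-y)|\lesssim\eps^{-3}\Bigl(\frac{\eps}{d(y)}\Bigr)^5\lambda^3\eta(t/\eps)\lesssim\kappa\,\eps^2d(y)^{-5}.
\]
By the Cauchy--Schwarz inequality and \eqref{weighted},
\[
 \eps|r''|^2\le\eps\|\psi\|_{L^1}\int\sum_j|\psi_\eps(x_j-y)|\,|w(y)|^2\,dy\lesssim\kappa\,(\eps/t)^3\omega(t).
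\]
This proves \eqref{r2}. In cases (C2) and (C3), the constants depend on $G$ only through its support and finitely many of its derivatives.
\end{proof}

Let $\G$ bound finitely many Lipschitz bodies with disjoint closures, and let $G_1,\dots,G_n\in\CD$ be locally affine fields representing a basis of their rigid motions. The \emph{resistance matrix} $(D(G_k,G_l))$ is positive definite. In the \emph{mobility} or \emph{swimming problem}, a slip velocity $G$ and forces and torques $F\in\R^n$ are given. One seeks the body velocities $U\in\R^n$ with $D(G+\sum_kU_kG_k,G_l)=F_l$ for all $l$. The method computes $U_N$ from the same equations with $D_N$ in place of $D$.

\begin{cor}\label{lip}
Let $\G$ be as just described, assume one of {\rm(C1)--(C4)}, and let $\delta$ be small enough.
\begin{itemize}
\item[\rm(a)] For $G'\in\CD$, locally affine in cases {\rm(C1)} and {\rm(C4)},
\[
 \|\nabla(u-u_N)\|^2+|D(G,G')-D_N(G,G')|+|U-U_N|\lesssim\delta.
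\]
\item[\rm(b)] For the Cortez blob in case {\rm(C2)}, $|u(y)-u_N(y)|\lesssim\delta$ uniformly on compact subsets of $\R^3\setminus\G$.
\item[\rm(c)] If $\hat\phi>0$ everywhere and $\eps\le Kq$, the nodal forces satisfy $\sum_j|f_j|^2\lesssim h^2+\eps^2$.
\end{itemize}
\end{cor}

\begin{proof}
Part (a) follows from Theorem~\ref{main} and Lemma~\ref{reg}, by polarization and perturbation of the resistance matrix. For (c), Lemma~\ref{eig} gives $|f|^2\lesssim\eps Q(u_N)\lesssim\eps\delta$.

For (b), let $y$ range over a compact set disjoint from $\G$ and let $e$ be a unit vector. Take $\chi\in C_c^\infty(\R^3)$ equal to one near $\G$ and to zero near the compact set, and put
\[
 G^\eps_y(x):=-\frac1{8\pi}\curl\Bigl(\chi(x)\curl\bigl((|x-y|^2+\eps^2)^{1/2}e\bigr)\Bigr),\qquad0\le\eps\le1.
\]
These fields form a bounded subset of $\CD$. They agree with $S^\eps(\cdot-y)e$ near $\G$, and $\|\nabla(G_y^\eps-G_y^0)\|\lesssim\eps^2$. Since the constants are uniform,
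\[
 u_N(y)\cdot e=D_N(G,G_y^\eps)=D(G,G_y^0)+O(\delta).
\]
It remains to see that $D(G,G^0_y)=u(y)\cdot e$. For a test function $g$ supported near $y$, the field $S^0*(ge)\in V$ agrees with $\int g(y')G^0_{y'}\,dy'$ near $\G$. So \eqref{weak} gives
\[
 \int g\,u\cdot e\,dx=\bigl(\nabla u,\nabla(S^0*(ge))\bigr)=\int g(y')D(G,G^0_{y'})\,dy'.\qedhere
\]
\end{proof}

\section{Necessity of the conditions}\label{sec_nec}

We begin with small blobs, for which the method underestimates the drag.

\begin{prop}\label{small}
Let $\hat\phi>0$ everywhere. There are $c,C>0$ such that, for all sufficiently small $\eps\le q$,
\[
 D-D_N\ge\frac{c\,D_N^2}{N\eps}-C\omega(\eps).
\]
In particular, let $\G$ be a Lipschitz boundary, $D>0$, and the nodes quasi-uniform. Then there are $c',C'>0$ such that $D-D_N\simeq h^2/\eps$ for small $h$ and $C'h^2\le\eps\le c'h$.
\end{prop}

\begin{proof}
Extend $X$ to a maximal $\eps$-separated subset of $\G$, and let $v$ be the discrete solution for these nodes. Theorem~\ref{main}, case (C3), gives $Q(v)\lesssim\omega(\eps)$ and $\|v\|_\eps^2\le D+C\omega(\eps)$. As $v-u_N$ vanishes on $X$, we have $Q(v-u_N)\le\|v-u_N\|_\eps^2=\|v\|_\eps^2-D_N$. Hence
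\[
 Q(u_N)\le2Q(v-u_N)+2Q(v)\le2(D-D_N)+C\omega(\eps).
\]
By Lemma~\ref{eig}, $D_N^2=(\sum_jf_j\cdot G(x_j))^2\lesssim N|f|^2\lesssim N\eps\,Q(u_N)$. This proves the inequality. The last statement follows from it, from $N\lesssim h^{-2}$ and $\omega(\eps)\lesssim\eps$, and from Corollary~\ref{lip}.
\end{proof}

\begin{remark}
For $\eps\simeq h\simeq q$, the order $1/2$ of the energy error in Corollary~\ref{lip} is optimal whenever $\nabla u$ jumps across a smooth part of $\G$. In that case $\|\nabla u(\cdot+se)-\nabla u\|^2\gtrsim s$ for a transversal unit vector $e$ and small $s$. For $u_N$ the same expression is $\lesssim s^2\eps^{-2}Q(u_N)\lesssim s^2/h$. Taking $s=ch$ with small $c$ gives $\|\nabla(u-u_N)\|\gtrsim h^{1/2}$.
\end{remark}

In the rest of this section $\phi$ is the Cortez blob. The surface $\G$ is either the boundary of a Lipschitz polyhedron or a \emph{convex plate}, that is, a compact convex subset of a plane with nonempty relative interior. A plate has one face. Denoting the plane of a face $F$ by $\Pi_F$, we define the enlarged surface
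\[
 \G^\ell:=\bigcup_F\{y\in\Pi_F:\ \dist(y,F)\le\ell\}.
\]
The next lemma shows how the boundary condition spreads beyond a face.

\begin{lemma}\label{spread}
Let $x_0$ be a relatively interior point of a face $F$, let $\theta\in[1/2,1)$, and let $G_0$ be affine. If $v\in\CN$ agrees with $G_0$ at all nodes with at most one exception, then for $y\in\Pi_F$
\[
 |v(y)-G_0(y)|\lesssim(1+|y-x_0|)\bigl(1+\eps^{-1/2}\|v\|_\eps\bigr)\exp\Bigl(-c\,\frac\eps h\,e^{-\pi|y-x_0|/(\theta\eps)}\Bigr).
\]
The constants, including $c>0$, depend only on $\G$, $x_0$, $\theta$ and $G_0$.
\end{lemma}

\begin{proof}
By \eqref{hatphi},
\[
 \int|\hat v|e^{\theta\eps|\xi|/2}d\xi\lesssim\|v\|_\eps\Bigl(\int\hat\phi(\eps\xi)e^{\theta\eps|\xi|}|\xi|^{-2}d\xi\Bigr)^{1/2}\lesssim\eps^{-1/2}\|v\|_\eps.
\]
So each component $g$ of $v-G_0$ is holomorphic for $|\operatorname{Im}z|<\eps/2$. For $|\operatorname{Im}z|\le\theta\eps/2$ it satisfies $|g(z)|\le M_0(1+|z-x_0|)$, where $M_0\simeq1+\eps^{-1/2}\|v\|_\eps$.

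We first show that $g$ is very small near $x_0$. By \cite[Lemma~1]{MN} there are absolute constants $m\in\mathbb N$ and $C_*\ge1$ with this property: if a square $\Sigma$ is divided into $(mk)^2$ equal squares and $Y$ contains a point of each, then $\max_\Sigma|T|\le C_*^k\max_Y|T|$ for all polynomials $T$ of degree less than $k$.

Fix $\beta\le1/(4eC_*)$ so small that $\G$ and $\Pi_F$ coincide in $B(x_0,\beta)$. Let $\Sigma\subset\Pi_F$ be a square with center $x_0$ and side $\beta\eps$, and let $k:=\lfloor\beta\eps/(6mh)\rfloor$. Suppose $k\ge1$. Each of the $(mk)^2$ subsquares has side at least $6h$. It therefore contains two nodes, and hence a zero of $g$. Let $T$ be the Taylor polynomial of $g$ at $x_0$ of degree $k-1$. Cauchy's estimates on discs of radius $\eps/4$ give $|g-T|\le4M_0(4\beta)^k$ on $\Sigma$. Taking for $Y$ the zeros just found, we get $\max_\Sigma|g|\le8M_0(4\beta C_*)^k\le8M_0e^{-k}$. Thus
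\begin{equation}\label{tiny}
 \max_\Sigma|g|\lesssim M_0e^{-c\eps/h},
\end{equation}
and this is trivially true if $k=0$.

Now let $\tau$ be a unit vector parallel to $\Pi_F$, and put $\Phi(\sigma):=g(x_0+\eps\sigma\tau)/(\eps\sigma+i)$. On the strip $|\operatorname{Im}\sigma|<\theta/2$ this function is holomorphic and bounded by $CM_0$. On the slit $[-\beta/2,\beta/2]$ it obeys the bound in \eqref{tiny}. The two-constants theorem yields
\[
 |\Phi(\sigma)|\lesssim M_0\exp\bigl(-c\,(\eps/h)H(\sigma)\bigr),
\]
where $H$ is the harmonic measure of the slit in the slit strip. Note that $H$ does not depend on $\eps$. By Hopf's lemma, $H(\sigma)\gtrsim\cos(\pi\operatorname{Im}\sigma/\theta)$ for $\operatorname{Re}\sigma=\pm1$. On the two half strips we compare $H$ with the harmonic function $e^{-\pi|\operatorname{Re}\sigma|/\theta}\cos(\pi\operatorname{Im}\sigma/\theta)$. This gives $H(\sigma)\gtrsim e^{-\pi|\sigma|/\theta}$ for all real $\sigma$, and the lemma follows.
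\end{proof}

From now on we consider sequences of pairs $(X,\eps)$ with $h\to0$.

\begin{lemma}\label{limit}
Let $G$ agree on $\G$ with an affine field $G_0$. Suppose that $D_N$ is bounded and that $\liminf\eps\log(1/h)\ge\pi\ell>0$. Then every weak limit point of $u_N$ in $V$ equals $G_0$ on $\G^\ell$.
\end{lemma}

\begin{proof}
Let $x_0$ be as in Lemma~\ref{spread}, $\ell'<\ell$ and $\theta>\ell'/\ell$. There is $\sigma>0$ such that eventually $e^{-\pi\ell'/(\theta\eps)}\ge h^{1-\sigma}$. Also $1/\eps\lesssim\log(1/h)$, and $\|u_N\|_\eps^2=D_N$ is bounded. On $\Pi_F\cap B(x_0,\ell')$ we obtain
\[
 |u_N-G_0|\lesssim(\log(1/h))^{1/2}\exp\bigl(-c\,h^{-\sigma}/\log(1/h)\bigr)\to0.
\]
Traces are weakly continuous, and countably many such discs cover $\G^\ell$ up to a null set.
\end{proof}

\begin{theorem}\label{plate}
Let $G$ agree on $\G$ with a divergence-free affine field $G_0$ that does not vanish identically on $\G$. Suppose that $\eps\log(1/h)\to L\in(0,\infty]$.
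\begin{itemize}
\item[\rm(a)] If $L=\infty$, in particular if $\eps$ is fixed, then $D_N\to\infty$.
\item[\rm(b)] Let $L<\infty$, let $\G$ be a convex plate, and let the nodes be quasi-uniform. Put $\ell:=L/\pi$, and let $u^\ell$ be the Stokes flow with velocity $G_0$ on the plate $\G^\ell$. Then $u_N\to u^\ell$ in $V$ and $D_N\to\|\nabla u^\ell\|^2$.
\end{itemize}
\end{theorem}

For example, the unit disc moving broadside with unit speed has drag $16$, while the computed drag tends to $16(1+L/\pi)$.

\begin{proof}
(a) Suppose $D_N$ is bounded along a subsequence. Since $\|\nabla u_N\|^2\le D_N$, Lemma~\ref{limit} yields $v\in V$ with $v=G_0$ on all planes $\Pi_F$. The trace of $v$ belongs to $L^4(\Pi_F)$. So $G_0$ vanishes on every $\Pi_F$, a contradiction.

(b) Here $\eps\to0$. It suffices to prove
\begin{equation}\label{limsup}
 \limsup D_N\le\|\nabla u^\ell\|^2.
\end{equation}
Indeed, Lemma~\ref{limit} then shows that, along any subsequence with $u_N\rightharpoonup v$,
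\[
 \|\nabla u^\ell\|^2\le\|\nabla v\|^2\le\liminf\|\nabla u_N\|^2\le\limsup D_N\le\|\nabla u^\ell\|^2.
\]
Hence $v=u^\ell$, and the convergence is strong.

Let $0\in\G\subset\Pi=\{x_3=0\}$. Apply Lemma~\ref{cut} to the plate $\G^\ell$ and convolve with a smooth radial mollifier of small support. This shows that $u^\ell$ is a limit in $V$ of smooth fields $v_0$, each equal to $G_0$ on the $2s$-neighborhood $U$ of $\G^\ell$ for some $s>0$. Fix such a field. Then
\[
 v_0-G_0=\curl W,\qquad W(x):=\int_0^1\sigma\,(v_0-G_0)(\sigma x)\times x\,d\sigma,
\]
and $W=0$ on $U$ because $U$ is convex. Take $\chi\in C_c^\infty(\G_{\ell+2s})$ with $\chi=1$ on $\G_{\ell+s}$. As $\G_{\ell+2s}\cap\Pi\subset U$, the support of $\chi W$ misses $\Pi$. So $\chi W=x_3^2W_1$ with $W_1\in C_c^\infty(\R^3)^3$, and
\[
 v_0=v_1+\curl(x_3^2W_1),\qquad v_1\in V,\quad v_1=G_0\text{ on }\G_{\ell+s}.
\]
Choose $a<\pi$ with $a(\ell+s)>L$, take $\psi$ and $\eta$ from Lemma~\ref{moll}, and put
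\[
 \tilde v:=\psi_\eps*v_1+\curl\bigl(x_3^2\,(\psi_\eps*W_1)\bigr).
\]
As $\eps\to0$, the Fourier transform of $\tilde v$ tends to $\hat v_0$ pointwise. By Lemma~\ref{moll} and \eqref{hatphi}, its squared modulus is $\lesssim\hat\phi(\eps\xi)\,(|\hat v_1|^2+(1+|\xi|)^{-6})$. Dominated convergence gives $\|\tilde v\|_\eps\to\|\nabla v_0\|$.

The second term of $\tilde v$ vanishes on $\Pi$. So the residuals $r_j:=G_0(x_j)-\tilde v(x_j)$ satisfy
\[
 |r_j|=|(\psi_\eps*(G_0-v_1))(x_j)|\lesssim\eps^6\eta((\ell+s)/\eps).
\]
By Lemma~\ref{eig} and $N\lesssim\lambda^2\eps^{-2}$,
\[
 r\cdot A^{-1}r\lesssim\lambda^2\exp\bigl(\Lambda\lambda-\tfrac12e^{a(\ell+s)/\eps}\bigr)\to0,
\]
because $\lambda\lesssim1/h=e^{(L+o(1))/\eps}$. Since $\tilde v+v_{A^{-1}r}\in V_{X,\eps}$, \eqref{min} gives $\limsup D_N\le\|\nabla v_0\|^2$. Letting $v_0\to u^\ell$ proves \eqref{limsup}.
\end{proof}

We say that the method \emph{converges for} $G$ if $u_N\to u$ in $V$ and $D_N\to D$.

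\begin{theorem}\label{iff}
Consider the kernel \eqref{cortez} on the boundary of a Lipschitz polyhedron or on a convex plate, with quasi-uniform nodes, $h\to0$ and $\eps\to0$.
\begin{itemize}
\item[\rm(a)] The method converges for all rigid motions if and only if
\[
 h^2/\eps\to0\quad\text{and}\quad\eps\log(1/h)\to0.
\]
\item[\rm(b)] The method converges for all $G\in\CD$ if and only if
\[
 h^2/\eps\to0\quad\text{and}\quad\eps=O(h\log(1/h)).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Either set of conditions implies $\delta\to0$. Sufficiency in (a) is case (C1) of Theorem~\ref{main}. In (b) we have $\eps\lesssim h^{1/2}$, hence $\log(1/h)\lesssim\log(1/\eps)$ and $\eps\lesssim q\log(1/\eps)$. So case (C2) applies.

Conversely, assume convergence for a translation $e\ne0$. Then $D_N\to D>0$. If $h^2/\eps\gtrsim1$ along a subsequence, then eventually $\eps\le q$ and $N\eps\lesssim1$. This contradicts Proposition~\ref{small}.

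If $\eps\log(1/h)\ge\pi\ell>0$ along a subsequence, then $u=e$ on $\G^\ell$ by Lemma~\ref{limit}. Let $y_0$ maximize $|y|$ on $\G$, and let $F$ be a face containing $y_0$. The set $\{y\in\Pi_F:|y|>|y_0|\}$ is connected, unbounded and disjoint from $\G$. It has a nonempty relatively open subset contained in $\G^\ell$. By analyticity $u=e$ on the whole set, which contradicts the decay of $u$. This proves (a) and the necessity of the first condition in (b).

Finally, assume convergence for all $G\in\CD$. The seminorms $G\mapsto D_N(G,G)^{1/2}$ are continuous and pointwise bounded on the Fr\'echet space of fields in $\CD$ with support in $\bar B$. By the Banach--Steinhaus theorem there are $C$ and $k$ such that $\|u_N\|_\eps\le C\|G\|_{C^k}$ for all these fields, along the whole sequence.

Fix $x_0$ as in Lemma~\ref{spread} and $G_*\in\CD$ with support in $B(0,1)$ and $|G_*(0)|=1$. Let $x_*$ be a node nearest to $x_0$; for small $h$ it lies in the same face. Take $G:=G_*((\cdot-x_*)/\min\{h,q\})$. Then $|u_N(x_*)|=1$, $u_N$ vanishes at all other nodes, and $\|u_N\|_\eps\lesssim h^{-k}$. Whenever $\eps\ge h$, Lemma~\ref{spread} with $G_0=0$, $\theta=1/2$ and $y=x_*$ gives
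\[
 1\lesssim h^{-k-1/2}\exp\bigl(-c\,e^{-2\pi}\eps/h\bigr).
\]
Hence $\eps/h\lesssim\log(1/h)$.
\end{proof}

\section{Conclusions}\label{sec_con}

With quasi-uniform nodes and the customary choice $\eps\simeq h$, the method of regularized Stokeslets converges on every surface satisfying (A1) and (A2). On Lipschitz bodies it gives resistance matrices, swimming speeds and velocities away from the surface with error $O(h)=O(N^{-1/2})$. The first two statements on accuracy hold for RPY bead models as well. No mesh, quadrature weights or treatment of the null space of the single layer operator is needed.

The limits on $\eps$ have different causes. If $\eps\lesssim h^2$, the blobs have too little capacity to stop the fluid. If $\eps\gg h$, analyticity of the kernel \eqref{cortez} carries the boundary condition a distance of about $(\eps/\pi)\log(\eps/h)$ beyond each flat face. For rigid motions, compactly supported blobs are free of this second effect, by case (C4).

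All results refer to exact arithmetic and to an unbounded fluid. The upper limits on $\eps$ are shown to be necessary only for polyhedra and convex plates, and they may be weaker on closed analytic surfaces. Our analysis does not cover filaments, blobs that violate (A3), or the nonsymmetric nearest-neighbor variant studied in \cite{GCS}.

\end{document}
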